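\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qp}{{\mathbb Q_p}}
\newcommand{\Zp}{{\mathbb Z_p}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frl}{{\mathfrak l}}
\newcommand{\BT}{{\mathrm{BT}}}
\newcommand{\CE}{{\mathrm{CE}}}
\newcommand{\la}{{\mathrm{la}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
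\newcommand{\uExt}{\underline{\operatorname{Ext}}}
\newcommand{\uH}{\underline{H}}
\newcommand{\cind}{\operatorname{c-ind}}
\newcommand{\anv}{\textrm{-an}}

\begin{document}

\title[Ext groups via a double complex]{Ext Groups of Locally Analytic Representations via a Double Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ and $W$ be admissible locally analytic representations of a $p$-adic reductive group $G$, and suppose that $V$ is resolved by its analytic Schneider-Stuhler complex. Agrawal and Strauch showed that the groups $\uExt^n_G(V,W)$ are computed by a complex built from analytic vectors of $V$ and $W$, and that they vanish above the sum of the dimension and the rank of $G$. We give a short proof, based on an ordinary double complex. The Poincar\'e lemma and dimension shifting replace $W$ by its analytic vectors in each column, and a homotopy equivalence then brings each column to the required size. Mixed distribution algebras, derived analytic vectors and the Wall complex over the building are not needed. We also find the exact range of radii for which the statement holds.
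\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper gives a short proof of the theorem of S.~Agrawal and M.~Strauch \cite{AS} on Ext groups between admissible locally analytic representations of $G=\bG(F)$. Here $\bG$ is a connected reductive group over a finite extension $F$ of $\Qp$.

\vskip8pt

{\it The analytic Schneider-Stuhler complex.} Schneider and Stuhler \cite{SS} attach a compact open subgroup $U_\sigma$ to each facet $\sigma$ of the semisimple building $\BT$, and they resolve smooth representations by the chain complexes of their $U_\sigma$-invariants. For an admissible locally analytic representation $V$, Agrawal and Strauch use instead the subspaces $A_\sigma=V^{D_r(U_\sigma)}$ on which the Banach distribution algebras $D_r(U_\sigma)$ act. This gives an augmented complex $\cS_\bullet(V)\to V$ with terms
\[
\cS_q(V)=\bigoplus_{\sigma\in\cR_q}\cind_{P_\sigma}^G A_\sigma\,,\qquad 0\le q\le \ell=\dim\BT\,,
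\]
where $\cR_q$ represents the $G$-orbits of $q$-dimensional facets and $P_\sigma$ is the stabilizer of $\sigma$. These terms are not projective in general, so the complex does not compute Ext groups even when it resolves $V$.

\vskip8pt

{\it The original argument.} In \cite{AS} one introduces smaller groups $H_\sigma\subset U_\sigma$, wide open rigid analytic groups $\bbH_\sigma^\circ$ of some radius $\rho$, and mixed distribution algebras $D(\bbH_\sigma^\circ,P_\sigma)$. These algebras are shown to be solid Hopf algebras and crossed products, and each $A_\sigma$ is resolved over its own algebra. The induced resolutions do not form a double complex. They are assembled into a Wall complex by an induction which keeps track of supports in the building and of linearity over the various algebras. The vanishing of the higher derived analytic vectors of an admissible representation $W$ then shows that the resulting terms are acyclic for $\uHom_G(-,W)$.

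\vskip8pt

{\it A double complex.} We resolve only the trivial representation $E$, and we do so over the ordinary distribution algebra $D(G)$. The rigid analytic groups enter on the side of $W$, as follows.
\begin{enumerate}
\item The spaces $X_\sigma=\uHom_E(A_\sigma,W^{\bbH_\sigma^\circ\anv})$ define a subcomplex $X^\bullet$ of $\uHom_E(\cS_\bullet(V),W)$. For any projective resolution $Q_\bullet\to E$ we therefore have a double complex $\uHom_G(Q_\bullet,X^\bullet)$.
\item This double complex computes $\uExt^*_G(V,W)$, because $X_\sigma$ and $\uHom_E(A_\sigma,W)$ have the same $P_\sigma$-cohomology. Dimension shifting reduces this assertion to the regular representation, where it is the Poincar\'e lemma.
\item Over $D(P_\sigma)$ the complex $Q_\bullet$ is homotopy equivalent to a resolution by finite free modules. Replacing the columns accordingly gives the desired complex.
\end{enumerate}
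The outside inputs are the Fr\'echet-Stein theory of \cite{ST03}, basic solid functional analysis, the Poincar\'e lemma, and elementary properties of the groups $U_\sigma$. No result of \cite{AS} is used.

\vskip8pt

{\it The result.} Let $z$ be the $F$-split rank of the center of $\bG$, let $\frg$ be the Lie algebra of $G$, and put
\[
M_j=\bigoplus_{k=0}^{j}{\textstyle\bigwedge^k}(\frg\oplus E^z)\,.
\]
This is the space denoted $M_{\sigma,j}$ in \cite{AS}. The radii $r$ and $\rho$ are as in \ref{radii}.

\vskip8pt

{\bf Theorem} (Theorem \ref{main}){\bf .} {\it Suppose that $V$ and $W$ are admissible locally analytic representations of $G$ and that $\cS_\bullet(V)\to V$ is a resolution.
\begin{enumerate}
\item The groups $\uExt^n_G(V,W)$ are the cohomology groups of a complex of solid $E$-vector spaces with terms
\[
\cE^n(V,W)=\bigoplus_{\substack{0\le q\le\ell,\ j\ge0\\ q+j=n}}\ \bigoplus_{\sigma\in\cR_q}\uHom_E\Big(M_j\otimes V^{D_r(U_\sigma)},\,W^{\bbH_\sigma^\circ\anv}\Big)\,.
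\]
\item They vanish for $n>\dim(\bG)+\rk_F(\bG)$.
\end{enumerate}}

\vskip8pt

{\it On the formulation.} We follow the statement in \cite[\S5.2]{AS}, without the conjecture of \cite{RR} that is listed among its hypotheses. Three points need care, and they are treated in \S\ref{formulation}. First, Ext groups are taken over $D(G)$; this matters only if $F\neq\Qp$. Second, the introduction of \cite{AS} cuts off the index $j$, and this requires a smaller last term. Third, we impose the inequality \eqref{radius-condition} on $(r,\rho)$. It holds for every pair allowed in \cite{AS} with $\rho\in p^{\mathbb Z}$, in particular for $\rho=1$. It excludes a thin set of pairs with fractional exponents, and for each excluded pair we show that the statement is false for $\mathbb G_m$. Thus the theorem is proved for all radii for which it is true.

\subsection*{Acknowledgments}
The theorem is due to Agrawal and Strauch, as is the idea of using groups $H_\sigma$ which shrink as the facet grows. We know of no other proof than theirs. The recent finiteness theorem of Li, Su and Wu \cite{LSW} for Ext groups has different hypotheses and a different conclusion.

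Several ingredients below are known. The use of the building to reduce cohomology to stabilizers goes back to Casselman and Wigner \cite{CW}; see also \cite{Ko,Fu}. The exactness in Proposition \ref{wide-open} was proved for the standard radii by Emerton \cite[Appendix]{Em2} and Lahiri \cite{La}, and we include a proof valid for every radius. The Chevalley-Eilenberg resolution in Proposition \ref{trivial} comes from Schneider and Teitelbaum \cite[\S3]{ST05}. Free resolutions of the trivial module were studied by Kohlhaase \cite{Ko}, and the recursion we use is a special case of constructions of Wall \cite{Wa} and Ranicki \cite{Ra}. Lemma \ref{cones} is an elementary form of the homological perturbation lemma. The solid framework, and the use of the Poincar\'e lemma within it, are due to Rodrigues Jacinto and Rodr\'iguez Camargo \cite{RR,RR2}. What is new here is the double complex, together with the direct proof of Proposition \ref{comparison}.

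\subsection*{Notation}

\begin{para}
Let $\varpi$ be a uniformizer of $\cO_F$, and normalize $|p|=p^{-1}$. Put $\theta=p^{-1/(p-1)}$. Put $\kappa=1$ if $p$ is odd and $\kappa=2$ if $p=2$. The radii $r,s,\rho,\lambda$ always lie in $p^{\mathbb Q}$. Groups are locally $F$-analytic. Functions, distributions and the Lie algebra $\frg$ have coefficients in a finite extension $E$ of $F$.
\end{para}

\begin{para}\label{solid}
We work with solid $E$-vector spaces, with tensor product $\otimes$, internal Hom $\uHom_E$ and dual $(-)^\vee$. Products and filtered colimits are exact. We use the following facts; see \cite[\S3, especially Theorem 3.40]{RR} and \cite[Appendix A]{Bo}.
\begin{enumerate}
\item[(S1)] Smith spaces, that is, duals of Banach spaces, are compact projective generators. They are flat and stable under $\otimes$. Hence $\uHom_E(A,-)$ is exact and commutes with filtered colimits if $A$ is Smith.
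\item[(S2)] Fr\'echet spaces form a full subcategory. Exact sequences of Fr\'echet spaces remain exact, and $\otimes$ is the completed tensor product on them.
\item[(S3)] A space of compact type is the colimit of its defining Banach spaces. Duality is an exact anti-equivalence between such spaces and nuclear Fr\'echet spaces, and it agrees with strong duality. For a projective limit $X=\varprojlim_n X_n$ of Banach spaces with dense transition maps, $X^\vee=\varinjlim_n X_n^\vee$. If $X$ is Fr\'echet and $Y$ is Smith or of compact type, then $\uHom_E(X,Y)=X^\vee\otimes Y$ and $\uHom_E(Y,X)=Y^\vee\otimes X$.
\end{enumerate}
\end{para}

\begin{para}
For a compact group $K$, the algebra $D(K)=C^\la(K)^\vee$ is nuclear Fr\'echet and contains $E[K]$ as a dense subalgebra. For a group $P$ with compact open subgroup $K$, we put $D(P)=\bigoplus_{g\in P/K}\delta_gD(K)$. We write $\uHom_P$ and $\uExt_P$ for the internal Hom and Ext of solid $D(P)$-modules, and we put $\uH^j(P,-)=\uExt^j_P(E,-)$. A projective module $Q$ is a summand of a sum of modules $D(P)\otimes A$ with $A$ Smith, so $\uHom_P(Q,-)$ is exact. The usual comultiplication of $D(P)$ (see \cite[Appendix]{ST05} and (S2)) makes $X\otimes Y$ and $\uHom_E(X,Y)$ modules, and
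\[
\uHom_P(Z\otimes X,Y)=\uHom_P\big(Z,\uHom_E(X,Y)\big)\,.
\]
A locally analytic representation $W$ of $P$ is admissible if $W^\vee$ is a coadmissible right $D(K)$-module for one, equivalently every, such $K$. Admissible representations of $K$ form an abelian category, anti-equivalent to that of coadmissible modules \cite[\S6]{ST03}.
\end{para}

\section{Analytic vectors}

\subsection{Banach distribution algebras}

\begin{para}\label{ST}
A group $U$ is {\it $F$-uniform} if it is a uniform pro-$p$ group whose $\Zp$-Lie algebra $L$ is an $\cO_F$-lattice. We write $U=\exp L$. Choose a $\Zp$-basis $(y_i)$ of $L$ and put $b_i=\delta_{\exp y_i}-1$. The locally $\Qp$-analytic distributions on $U$ are series $\sum_\alpha d_\alpha\mathbf b^\alpha$ in the ordered monomials in the $b_i$, and they carry the norms $\sup_\alpha|d_\alpha|s^{|\alpha|}$. The algebra $D(U)$ is a quotient of this algebra. Let $B_s(U)$ be its completion for the quotient norm. The algebra $D_r(U)$ of \cite{AS} is $B_{r^\kappa}(U)$.

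Let $c=\kappa$. If $U$ is the group of $p$-th powers of a uniform group, we may also take $c=p/(p-1)$. In both cases there is a $p$-valuation on $U$ with value $c+k$ on $\exp(p^kL)\smallsetminus\exp(p^{k+1}L)$. In the second case it is obtained from the canonical valuation of the larger group by subtracting a nonnegative constant. It is saturated and $2c>p/(p-1)$, which is the condition (HYP) of \cite{ST03}. By \cite[\S3, \S4 and Theorem 5.1]{ST03}, the following holds for $p^{-c}<s<1$.
\begin{enumerate}
\item[(a)] The norm of $B_s(U)$ is submultiplicative, $B_s(U)$ is noetherian, and $D(U)\to B_s(U)$ is flat.
\item[(b)] If $N$ is a coadmissible right $D(U)$-module, then $N_s=N\otimes_{D(U)}B_s(U)$ is a finitely generated Banach $B_s(U)$-module, all its submodules are closed, $N$ has dense image in it, and $N=\varprojlim_{s\to1}N_s$.
\end{enumerate}
The binomial expansion gives $\|\delta_u-1\|\le s$ for all $u\in U$. Consequently the norm does not depend on the basis, and an inclusion $U'\subset U$ of $F$-uniform groups extends to $B_s(U')\to B_s(U)$.
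\end{para}

\begin{lemma}\label{exp}
Put $t=\max_{k\ge1}s^k/|k|$, and let $m\ge0$ satisfy $p^{-m}t<\theta$. In the coordinates given by an $\cO_F$-basis of $L$, the series $\sum_n x^n/n!$ is a rigid analytic map from the open polydisk of radius $\theta/t$ to $B_s(U)$. Its value at $x\in p^mL$ is $\delta_{\exp x}$.
\end{lemma}

\begin{proof}
Let $x\in L$ and $b=\delta_{\exp x}-1$. Then $x=\log(1+b)$ has norm at most $t$. The coefficients of degree $n$ of the series thus have norm at most $t^n/|n!|\le(t/\theta)^n$, which proves the first assertion. Since $|\binom{p^m}{k}|=p^{-m}/|k|$ for $1\le k\le p^m$, we have $\|(1+b)^{p^m}-1\|\le p^{-m}t<\theta$. Therefore $(1+b)^{p^m}$ is the exponential of its logarithm $p^mx$.
\end{proof}

\begin{lemma}\label{smith}
Let $W$ be an admissible representation of $U$ and $N=W^\vee$. Then
\[
\uHom_{E[U]}(B_s(U),W)=N_s^\vee\,.
\]
This is a Smith space, and evaluation at $1$ embeds it in $W$.
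\end{lemma}

\begin{proof}
Let $S$ be a profinite set. By (S2), the $S$-points of the left side are the continuous $U$-balanced bilinear maps $N\times B_s(U)\to C(S,E)$. By density these maps are $D(U)$-balanced, so they correspond to linear maps $N_s\to C(S,E)$. Continuity means the same on both sides, since $N\to N_s$ is continuous and finitely many elements of $N$ present $N_s$ as a quotient of some $B_s(U)^n$. Evaluation at $1$ is dual to $N\to N_s$, which has dense image.
\end{proof}

\subsection{Wide open groups}

\begin{para}
Let $H=\exp L$ be $F$-uniform and $0<\rho\le1$. In the coordinates of an $\cO_F$-basis of $L$, the Campbell-Hausdorff series makes the closed polydisk of radius $\rho$ an affinoid group $\bbH[\rho]$. The open polydisk $\bbH[\rho]^\circ$ is the union of the $\bbH[\lambda]$ with $\lambda<\rho$. Put $K=\bbH[\rho]^\circ(F)$ and $D(\bbH[\rho]^\circ)=\cO(\bbH[\rho]^\circ)^\vee$. For an admissible representation $W$ of a group which contains $K$ as an open subgroup, put
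\[
W_\rho=W^{\bbH[\rho]^\circ\anv}=\uHom_{E[K]}\big(D(\bbH[\rho]^\circ),W\big)\,.
\]
By (S1) and (S3) this equals $\varprojlim_{\lambda\uparrow\rho}(\cO(\bbH[\lambda])\otimes W)^K$, which is the definition used in \cite[\S3.4]{Em1} and \cite{AS}.
\end{para}

\begin{proposition}\label{wide-open}
Let $K'$ be a compact group containing $K$ as an open subgroup, and let $W$ be an admissible representation of $K'$. Let $K'$ act on $C^\la(K')$ by right translation.
\begin{enumerate}
\item $W_\rho$ is a Fr\'echet space which embeds in $W$, and the functor $W\mapsto W_\rho$ is exact.
\item $C^\la(K')_\rho$ is the space of rigid analytic functions on $\coprod_{k\in K'/K}k\,\bbH[\rho]^\circ$.
\item There is a $K'$-map $W\to C^\la(K')^n$, for some $n$, which is injective on $W_\rho$.
\item $W=\varinjlim_{\lambda\to0}W_\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $a\ge1$ such that $R=\rho/|\varpi|^a$ lies in $(1,|\varpi|^{-1}]$. Then $K=\exp(\varpi^aL)$ is $F$-uniform, and $\bbH[\rho]^\circ$ is the open polydisk of radius $R$ for the lattice $\varpi^aL$. Put $s_0=\theta/R$. Paragraph \ref{ST} applies to $K$ for every $s\in(s_0,1)$. Indeed, if $F$ is ramified over $\Qp$, then $s_0\ge p^{-\kappa}$. Otherwise $s_0\ge p^{-p/(p-1)}$, and $K$ is the group of $p$-th powers of a uniform group.

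For a coadmissible $D(K)$-module $N$, put $N^\circ=\varinjlim_{s\downarrow s_0}N_s$. The transition maps are compact, because those of the $B_s(K)$ are. The kernel of $N_s\to N^\circ$ is a finitely generated submodule, so it is closed and is killed by some transition map. Hence $N^\circ$ is of compact type, and $N$ has dense image in it. The functor $N\mapsto N^\circ$ is exact by flatness.

We claim that $D(K)^\circ=D(\bbH[\rho]^\circ)$. The duals of both sides are Fr\'echet spaces of functions on $K$, with continuous point evaluations. By the closed graph theorem it suffices to see that they contain the same functions.

Suppose that $f$ extends continuously to $B_s(K)$ for all $s\in(s_0,\theta)$. For these $s$, Lemma \ref{exp} applies with $t=s$ and $m=0$. It shows that $f\circ\exp$ is given by a power series which converges on the open polydisk of radius $\theta/s$. Letting $s\downarrow s_0$, we get $f\in\cO(\bbH[\rho]^\circ)$.

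Conversely, let $f\in\cO(\bbH[\rho]^\circ)$ and $1<R'<R$. Take a $\Zp$-basis $(y_i)$ of $\varpi^aL$. The closed polydisk of radius $R'$ is a subgroup, so $f(\prod_i\exp(w_iy_i))$ is a power series $\sum_\beta c_\beta w^\beta$ with $|c_\beta|=O(R'^{-|\beta|})$. The number $\mathbf b^\alpha(f)$ is the $\alpha$-th iterated difference of this series at $0$. The corresponding difference of $w^\beta$ is an integer multiple of $\alpha!$, and it is zero unless $\beta\ge\alpha$. Thus $|\mathbf b^\alpha(f)|=O(|\alpha!|\,R'^{-|\alpha|})$, which is $O(s^{|\alpha|})$ for every $s>\theta/R'$. So $f$ is bounded for the norm of radius $s$ on the $\Qp$-analytic distributions. Being $F$-analytic, it is also bounded for the quotient norm on $D(K)$. Letting $R'\uparrow R$ proves the claim.

Now let $N=W^\vee$. The claim and Lemma \ref{smith} give
\[
W_\rho=\varprojlim_{s\downarrow s_0}N_s^\vee=(N^\circ)^\vee\,.
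\]
This proves (1) by (S3). It also proves (2), since $D(K')=\bigoplus_{k\in K'/K}\delta_kD(K)$. For (3), choose finitely many elements of $N$ which generate $N_s$ for one $s$. They define a map $D(K')^n\to N$ which becomes surjective after applying $(-)^\circ$, and we take its dual.

For (4), we have $W=\varinjlim_{s\to1}N_s^\vee$ by (S3). Fix $s$. By Lemma \ref{exp}, the map $k\mapsto\delta_k\in B_s(K)$ is rigid analytic on $\bbH[\lambda]^\circ$ for small $\lambda$. It thus extends to an equivariant map $D(\bbH[\lambda]^\circ)\to B_s(K)$. Lemma \ref{smith} then shows that $N_s^\vee\subset W_\lambda$.
\end{proof}

Note that $W_\rho$ is a $D(K)$-submodule of $W$, stable under every element which normalizes $H$. So it is a $D(P)$-submodule whenever $W$ is a representation of a group $P\supset K$ which normalizes $H$.

\section{Cohomology with coefficients in analytic vectors}

\subsection{Resolutions of the trivial module}

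\begin{proposition}\label{trivial}
Let $P$ be a group with Lie algebra $\frg$, and let $\Gamma\cong\mathbb Z^z$ be a discrete central subgroup with $P/\Gamma$ compact. Put $\frl=\frg\oplus E^z$ and $M_j=\bigoplus_{k\le j}\bigwedge^k\frl$.
\begin{enumerate}
\item The $D(P)$-module $E$ is a direct summand of a module $D^\infty$ which has a free resolution $\CE_\bullet=D(P)\otimes\bigwedge^\bullet\frl$. For $z=0$ this is the Chevalley-Eilenberg complex. In particular, $\uH^j(P,-)$ commutes with filtered colimits and vanishes for $j>\dim\frl$.
\item The module $E$ has a free resolution $T_\bullet$ with $T_j=D(P)\otimes M_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose first that $P$ is compact. The locally analytic de Rham complex of $P$ resolves the locally constant functions. Its dual $D(P)\otimes\bigwedge^\bullet\frg$ therefore resolves $D^\infty(P)=\varprojlim_{P'}E[P/P']$, where $P'$ runs through the open normal subgroups \cite[\S3]{ST05}. The Haar measure of mass $1$ is a central idempotent of $D^\infty(P)$ which cuts out $E$.

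In general, $D(P)\cong E[\Gamma]\otimes D(P/\Gamma)$ as an $E[\Gamma]$-module. So for a basis $(\gamma_i)$ of $\Gamma$, the Koszul complex of the central elements $\delta_{\gamma_i}-1$ on $D(P)$ resolves $D(P/\Gamma)$. Hence the total complex of their Koszul complex on $D(P)\otimes\bigwedge^\bullet\frg$ resolves $D^\infty=D^\infty(P/\Gamma)$. This total complex is $\CE_\bullet$.

(2) Write $D^\infty=E_0\oplus E_1$ with $E_0=E$. For $i=0,1$ we construct a free resolution $T^i_\bullet$ of $E_i$ and a chain map $\phi^i:T^i_\bullet\to\CE_\bullet$ over the inclusion $E_i\subset D^\infty$, in such a way that $T^i_\bullet$ is the cone of $\phi^{1-i}$. Start with $T^i_0=\CE_0$, which surjects onto $E_i$. Suppose that both exact sequences $T^i_n\to\dots\to T^i_0\to E_i\to0$ have been constructed, along with the $\phi^i$ in degrees less than $n$. Since $T^i_n$ is free and $\CE_\bullet$ is a resolution, $\phi^i$ extends to degree $n$. The cones are now defined up to degree $n+1$. As $D^\infty/E_{1-i}=E_i$, the long exact sequence of a cone shows that they are exact one step further. Finally, $T^i_j=\CE_j\oplus T^{1-i}_{j-1}$ gives $T^i_j=D(P)\otimes M_j$.
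\end{proof}

\subsection{Passing to analytic vectors}

\begin{para}
Let $H$ be an $F$-uniform open normal subgroup of a group $P$. Let $0<\rho\le 1$ and $K=\bbH[\rho]^\circ(F)$. We call a Smith $D(P)$-module $A$ {\it $\bbH[\rho]^\circ$-analytic} if the action of $K$ on the Banach space $A^\vee$ extends to a rigid analytic map $\pi$ from $\bbH[\rho]^\circ$ to the Banach algebra $\operatorname{End}(A^\vee)$.
\end{para}

\begin{proposition}\label{comparison}
Let $A$ be an $\bbH[\rho]^\circ$-analytic Smith $D(P)$-module, and let $W$ be an admissible representation of $P$. Then for all $j$ the map
\[
\uH^j\big(P,\uHom_E(A,W_\rho)\big)\longrightarrow\uH^j\big(P,\uHom_E(A,W)\big)
\]
is an isomorphism.
\end{proposition}

\begin{proof}
Fix $\lambda<\rho$. For any admissible representation $W$ of $K$, put
\[
\Phi(W)=\uHom_E(A,W_\lambda/W_\rho)\,.
\]
We first show that $\uH^*(K,\Phi(W))=0$.

\vskip6pt
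\noindent{\it Step 1. The regular representation.} Let $C=C^\la(K)$. By Proposition \ref{wide-open}(2) and (S3), $\uHom_E(A,C_\lambda)$ is the Fr\'echet space of $A^\vee$-valued rigid analytic functions on $K\cdot\bbH[\lambda]^\circ$, a finite disjoint union of open polydisks inside $\bbH[\rho]^\circ$. The action is $(kf)(x)=\pi(k)f(xk)$. The substitution $\tilde f(x)=\pi(x)f(x)$ is a topological automorphism of this space, and it turns the action into right translation. By density of $E[K]$, it also identifies the two $D(K)$-module structures.

After this substitution, $\uHom_K(\CE_\bullet,\uHom_E(A,C_\lambda))$ is the de Rham complex of $K\cdot\bbH[\lambda]^\circ$ with coefficients in $A^\vee$. It is exact in positive degrees by the Poincar\'e lemma, since termwise integration preserves convergence on an open polydisk. Proposition \ref{trivial}(1) now shows that $\uH^j(K,\uHom_E(A,C_\lambda))=0$ for $j>0$. For $j=0$ we get the space $A^\vee$ of constant functions $\tilde f$. The same holds with $\rho$ in place of $\lambda$, compatibly with restriction of functions. Hence $\uH^*(K,\Phi(C))=0$.

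\vskip6pt
\noindent{\it Step 2. Dimension shifting.} By Proposition \ref{wide-open}(3), there is a map $W\to C^n$ which is injective on $W_\lambda$, and hence on $W_\rho$. Let $W'$ be its cokernel, which is admissible. By Proposition \ref{wide-open}(1), the sequence $0\to W_\mu\to C_\mu^n\to W'_\mu\to0$ is exact for $\mu=\lambda$ and for $\mu=\rho$. By (S1) we obtain an exact sequence
\[
0\longrightarrow\Phi(W)\longrightarrow\Phi(C)^n\longrightarrow\Phi(W')\longrightarrow0\,.
\]
Step 1 gives $\uH^j(K,\Phi(W))\cong\uH^{j-1}(K,\Phi(W'))$. By induction on $j$, these groups vanish for all $W$.

\vskip6pt
\noindent{\it Step 3. Conclusion.} Return to the given $W$ and put $Z=\uHom_E(A,W/W_\rho)$. Let $\lambda\to0$. Proposition \ref{wide-open}(4), (S1) and Proposition \ref{trivial}(1) give $\uH^*(K,Z)=0$. This says that $\uExt^*_P(E[P/K],Z)=0$. The subgroup $K$ is normal in $P$, and $E$ has a resolution by free $E[P/K]$-modules. Therefore $\uH^*(P,Z)=0$, and the long exact sequence finishes the proof.
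\end{proof}

\section{Ext groups}

\subsection{The analytic Schneider-Stuhler complex}

\begin{para}
Let $G$, $\BT$, $\ell$, $z$, $P_\sigma$ and $\cR_q$ be as in the introduction. The sets $\cR_q$ are finite, and $\ell+z=\rk_F(\bG)$. Put $\bd=\dim(\bG)+z$. The center of $G$ contains a discrete cocompact subgroup $\Gamma\cong\mathbb Z^z$, and each $P_\sigma/\Gamma$ is compact. Thus Proposition \ref{trivial} applies to every $P_\sigma$, with $\dim\frl=\bd$.

As in \cite{AS}, the level is one for which all the groups $U_\sigma=\exp L_\sigma$ are $F$-uniform. By \cite[\S I.2]{SS}, $U_\sigma$ fixes $\sigma$ pointwise, $gU_\sigma g^{-1}=U_{g\sigma}$, and $U_\tau\subset U_\sigma$ if $\tau$ is a face of $\sigma$. Let $H_\sigma=\exp(\bigcap_xL_x)$, where $x$ runs through the vertices of $\sigma$. This is an $F$-uniform subgroup of $U_\sigma$. We have $gH_\sigma g^{-1}=H_{g\sigma}$, and $H_\sigma\subset H_\tau$ if $\tau$ is a face of $\sigma$.
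\end{para}

\begin{para}\label{radii}{\it The radii.}
Let $q_F$ be the cardinality of the residue field of $F$. We take $r$ in the set $\mathscr R$ of \cite{AS}. This means that $1/p<r<1$ and that $s=r^\kappa$ satisfies
\[
\theta\,|\varpi|^{1/q_F^m}<s^{p^m}<\theta
\]
for some $m\ge0$. We take $\rho\in(0,1]$ with
\begin{equation}\label{radius-condition}
\rho\,p^m s^{p^m}\le\theta\,,
\end{equation}
and we put $\bbH_\sigma^\circ=\bbH_\sigma[\rho]^\circ$. Since $s^{p^m}>\theta/p=\theta^p$, we have $s^{p^k}>\theta$ exactly for $k<m$. So the numbers $p^ks^{p^k}$ increase up to $k=m$ and decrease afterwards. The constant of Lemma \ref{exp} is therefore $t=p^ms^{p^m}$, and \eqref{radius-condition} reads $\rho\le\theta/t$.
\end{para}

\begin{para}
Let $V$ be an admissible representation of $G$, and put $A_\sigma=\uHom_{E[U_\sigma]}(D_r(U_\sigma),V)$. By (S3) this is the space $V^{D_r(U_\sigma)}=(D_r(U_\sigma)^\vee\otimes V)^{U_\sigma}$ of \cite{AS}. By Lemma \ref{smith} and \ref{ST}, it is a Smith $D(P_\sigma)$-submodule of $V$. Moreover $gA_\sigma=A_{g\sigma}$, and $A_\sigma\subset A_\tau$ if $\tau$ is a face of $\sigma$.

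The complex $\cS_\bullet=\cS_\bullet(V)$ is the oriented chain complex of this coefficient system. Its terms are $\cS_q=\bigoplus_{\sigma\in\cR_q}\cind^G_{P_\sigma}A_\sigma$, where $\cind^G_{P_\sigma}=D(G)\otimes_{D(P_\sigma)}(-)$. Here, and from now on, the action on $A_\sigma$ is twisted by the orientation character of $P_\sigma$, which is trivial on $U_\sigma$.
\end{para}

\begin{lemma}\label{A-analytic}
The Smith module $A_\sigma$ is $\bbH_\sigma^\circ$-analytic.
\end{lemma}

\begin{proof}
By Lemma \ref{smith}, $A_\sigma^\vee$ is a Banach right $B_s(U_\sigma)$-module, on which $k\in U_\sigma$ acts through $\delta_{k^{-1}}$. The group $\bbH_\sigma^\circ$ lies in the open polydisk of radius $\theta/t$ for $L_\sigma$. Its $F$-points lie in $\exp(p^mL_\sigma)$, because $\theta/t<p^{-m}|\varpi|^{-1}$. Now apply Lemma \ref{exp}.
\end{proof}

\subsection{The double complex}

\begin{lemma}\label{cones}
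Let $\mathcal C^{\bullet,\bullet}$ be a double complex in an additive category, with columns $\mathcal C^{q,\bullet}$ for $0\le q\le\ell$. Suppose that each column is homotopy equivalent to a complex $\mathcal N^{q,\bullet}$. Then the total complex is homotopy equivalent to a complex with terms $\bigoplus_{q+j=n}\mathcal N^{q,j}$.
\end{lemma}

\begin{proof}
The total complex is the cone of a map $f$ from $\mathcal C^{0,\bullet}[-1]$ to the subcomplex formed by the columns with $q\ge1$. The homotopy type of a cone does not change if $f$ is composed on either side with a homotopy equivalence. Conclude by induction on the number of columns.
\end{proof}

\begin{theorem}\label{main}
Suppose that $V$ and $W$ are admissible representations of $G$ and that $\cS_\bullet(V)\to V$ is a resolution.
\begin{enumerate}
\item The groups $\uExt^n_G(V,W)$ are the cohomology groups of a complex with terms
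\[
\cE^n(V,W)=\bigoplus_{\substack{0\le q\le\ell,\ j\ge0\\ q+j=n}}\ \bigoplus_{\sigma\in\cR_q}\uHom_E\Big(M_j\otimes V^{D_r(U_\sigma)},\,W^{\bbH_\sigma^\circ\anv}\Big)\,.
\]
\item They vanish for $n>\ell+\bd=\dim(\bG)+\rk_F(\bG)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a projective resolution $Q_\bullet\to E$ over $D(G)$. It is also a projective resolution over each $D(P_\sigma)$, because $D(G)$ is free over $D(P_\sigma)$.

\vskip6pt
\noindent{\it Step 1. A double complex computing Ext.} Each $\cS_q$ is a direct sum of Smith spaces, so it is flat and $\uHom_E(\cS_q,-)$ is exact. By adjunction $Q_j\otimes\cS_q$ is a projective $D(G)$-module, and the total complex of $Q_\bullet\otimes\cS_\bullet$ is a projective resolution of $V$. Thus $\uExt^*_G(V,W)$ is the total cohomology of $\uHom_G(Q_\bullet,Y^\bullet)$, where
\[
Y^q=\uHom_E(\cS_q,W)=\prod_{\dim\sigma=q}Y_\sigma\,,\qquad Y_\sigma=\uHom_E(A_\sigma,W)\,.
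\]
The module $Y^q$ is the sum, over $\sigma\in\cR_q$, of the modules coinduced from the $D(P_\sigma)$-modules $Y_\sigma$. So the $q$-th column is $\bigoplus_{\sigma\in\cR_q}\uHom_{P_\sigma}(Q_\bullet,Y_\sigma)$, and its cohomology is $\bigoplus_{\sigma\in\cR_q}\uH^j(P_\sigma,Y_\sigma)$. This vanishes for $j>\bd$ by Proposition \ref{trivial}(1). Since $q\le\ell$, we obtain (2).

\vskip6pt
\noindent{\it Step 2. Passing to analytic vectors.} Put
\[
X_\sigma=\uHom_E\big(A_\sigma,W^{\bbH_\sigma^\circ\anv}\big)\subset Y_\sigma\,,\qquad X^q=\prod_{\dim\sigma=q}X_\sigma\,.
\]
Then $X^q$ is the $D(G)$-submodule of $Y^q$ coinduced from the $X_\sigma$. The coboundary of a cochain $(f_\tau)$ has $\sigma$-component $\sum_\tau\pm f_\tau|_{A_\sigma}$, where $\tau$ runs through the faces of $\sigma$ of codimension one. For these faces $\bbH^\circ_\sigma\subset\bbH^\circ_\tau$, so $W^{\bbH_\tau^\circ\anv}\subset W^{\bbH_\sigma^\circ\anv}$. Hence $X^\bullet$ is a subcomplex of $Y^\bullet$. By Lemma \ref{A-analytic} and Proposition \ref{comparison}, the map
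\[
\uHom_G(Q_\bullet,X^\bullet)\longrightarrow\uHom_G(Q_\bullet,Y^\bullet)
\]
is a quasi-isomorphism on each column. So the double complex on the left also computes $\uExt^*_G(V,W)$.

\vskip6pt
\noindent{\it Step 3. Shrinking the columns.} Over $D(P_\sigma)$, the complex $Q_\bullet$ is homotopy equivalent to the resolution $T_\bullet$ of Proposition \ref{trivial}(2), since both are projective resolutions of $E$. Therefore the $q$-th column of $\uHom_G(Q_\bullet,X^\bullet)$ is homotopy equivalent to a complex whose $j$-th term is
\[
\bigoplus_{\sigma\in\cR_q}\uHom_{P_\sigma}\big(D(P_\sigma)\otimes M_j,X_\sigma\big)=\bigoplus_{\sigma\in\cR_q}\uHom_E\big(M_j\otimes A_\sigma,W^{\bbH_\sigma^\circ\anv}\big)\,.
\]
Lemma \ref{cones} now gives (1).
\end{proof}

\begin{corollary}
Let $W$ be admissible, with $W^{\bbH_\sigma^\circ\anv}=0$ for all facets $\sigma$. Then $\uExt^*_G(V,W)=0$ for every $V$ as in Theorem \ref{main}. In particular $\uH^*(G,W)=0$.
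\end{corollary}

\begin{proof}
The complex $\cE^\bullet(V,W)$ is zero. The theorem applies to $V=E$, because $\cS_\bullet(E)$ is the chain complex of the contractible space $\BT$.
\end{proof}

\subsection{Remarks on the formulation}\label{formulation}

Nothing in this subsection is used above.

\begin{remark}[The category]
Ext groups over $D(G)$ agree with Ext groups of solid locally analytic representations. For $F=\Qp$ they also agree with Ext groups of arbitrary solid representations. See \cite[Theorem A and the remark following it]{RR2}. For $F\ne\Qp$, the theorem would be false with the latter interpretation: the continuous cohomology $H^n(F^\times,E)$ is nonzero for $n=[F:\Qp]+1>2$.
\end{remark}

\begin{remark}[A bounded complex]
Over $D(P_\sigma)$, the module $E$ has projective dimension at most $\bd$. So we may cut off $T_\bullet$ at degree $\bd$, replacing $T_\bd$ by the cokernel of $T_{\bd+1}\to T_\bd$, which is projective and hence a summand of $T_\bd$. Step 3 then yields a complex with $0\le j\le\bd$, as in the introduction of \cite{AS}. Its terms with $j=\bd$ are direct summands of those displayed in Theorem \ref{main}.

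One cannot keep the full terms there. For $\bG=\mathbb G_m$ and $V=W=E$ they would have dimensions $1,3,4$, while the Ext groups have dimensions $1,2,1$. The Euler characteristics differ.
\end{remark}

\begin{remark}[The radii]
In \cite[\S5.1]{AS} the radii are subject to $s\le\theta^\rho$ in place of \eqref{radius-condition}. This gives $\theta^p<s^{p^m}\le\theta^{\rho p^m}$, so $\rho p^m<p$. If $\rho\in p^{\mathbb Z}$, or if $m=0$, it follows that $\rho p^m\le1$, and \eqref{radius-condition} holds. In other cases it can fail, for instance for $F=\mathbb Q_3$, $r=3^{-1/4}$ and $\rho=3^{-2/3}$.

Whenever \eqref{radius-condition} fails, so does part (1) of the theorem. Take $\bG=\mathbb G_m$, so that $\BT$ is a point and $U=H=\exp(\cO_Fx)$ for some $x$. After enlarging $E$, choose $\xi\in E$ with $|\xi|=t$, and choose a character $\chi$ of $F^\times$ with $\chi(\exp(ax))=\exp(a\xi)$ for $a\in p^m\cO_F$. For $u\in U$ we have $|\chi(u)^{p^m}-1|\le s^{p^m}$. This forces $|\chi(u)-1|\le s$, because $s^{p^k}>\theta$ for $k<m$, and $|w^p-1|=|w-1|^p$ whenever $\theta<|w-1|<1$. Hence $\chi$ extends to $D_r(U)$, and $\cS_\bullet(\chi)\to\chi$ is an isomorphism.

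On the other hand, the series $\exp(a\xi)$ has radius of convergence $\theta/t<\rho$, so $\chi^{\bbH^\circ\anv}=0$. Thus all the terms $\cE^n(\chi,\chi)$ vanish, although $\Hom_G(\chi,\chi)=E$.
\end{remark}

\end{document}
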